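# Hill's equation for magnetic edge states and tunneling in variable magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the semiclassical magnetic Neumann Laplacian on a smooth, simply connected planar domain, with an arbitrary smooth positive field. Its spectrum below the bulk threshold is given by a scalar Hill equation on the boundary, up to $O(e^{-N/\sqrt h})$ for every $N$. We deduce an explicit tunneling formula for two symmetric boundary minima of a variable field, without analyticity or smallness assumptions. We also extend the constant-field formula of Bonnaillie-Noël, Hérau and Raymond to all orders, to excited doublets, and to degenerate curvature maxima.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^2$ be smooth, bounded and simply connected. Its boundary $\Gamma$ has length $2L$, counterclockwise arc length $s$ and curvature $\kappa$. The distance to $\Gamma$ is $t$. Let $\mathcal L_h$ be the Neumann realization of $(-ih\nabla+\mathbf A)^2$, with $\mathbf A$ smooth and $B=\operatorname{curl}\mathbf A>0$ on $\overline\Omega$. Its eigenvalues are $\lambda_1(h)\le\lambda_2(h)\le\cdots$. Put
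$$\hbar=\sqrt h,\quad b=\min_{\overline\Omega}B,\quad \beta=B|_\Gamma,\quad \nu=\partial_t\log B|_\Gamma,\quad \Phi=\int_\Omega B,\quad D=-i\partial .$$

### 1.1. Known results

Bonnaillie-Noël, Hérau and Raymond [1] found the leading term of $\lambda_2-\lambda_1$ when $B=1$ and $\kappa$ has two symmetric non-degenerate maxima. It has size $h^{13/8}e^{-S/h^{1/4}}$. Their method was extended to magnetic steps [2] and to three symmetric wells [3].

Abou Alfa [4] treated a related operator, whose field vanishes along a curve. He assumes that the leading coefficient of the field has sufficiently small variation along the curve, so that the complex eikonal equation can be solved perturbatively.

For the Neumann problem with variable field, single-well asymptotics and local WKB expansions are known [5, 6]. I know of no tunneling formula in that case. For constant field, edge states are described by pseudodifferential effective operators in [7]. Tunneling between interior magnetic wells, a different mechanism, is treated in [8].

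### 1.2. Edge exponents

Let $\mu(\xi)$ and $u_\xi$ be the first eigenvalue and normalized eigenfunction of the Neumann operator $\mathfrak h(\xi)=D_\tau^2+(\xi-\tau)^2$ on $\mathbb R_+$. We use the following classical facts [9, Ch. 3].

- The function $\mu$ decreases strictly from $+\infty$ to $\Theta_0=\xi_0^2\in(0,1)$ on $(-\infty,\xi_0]$, where $\xi_0>0$. It then increases strictly to $1$.
- We have $\mu'(\xi)=(\xi^2-\mu(\xi))u_\xi(0)^2$, and $\mu'$ vanishes only at $\xi_0$.
- The second eigenvalue of $\mathfrak h(\xi)$ exceeds $1$.

With the normalization of [9], set
$$C_1=u_{\xi_0}(0)^2/3,\qquad \omega=\mu''(\xi_0)/2=3\xi_0C_1 .$$

Let $w_\lambda(t)=U(-\lambda/2,\sqrt2\,t)$ be the parabolic cylinder function. It solves $w''=(t^2-\lambda)w$ and has Gaussian decay as $\operatorname{Re}t\to+\infty$ in horizontal strips. For complex $\xi$, the number $\lambda$ is an eigenvalue of $\mathfrak h(\xi)$ exactly when $w_\lambda'(-\xi)=0$.

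It is known that $\mu$ extends holomorphically to a thin strip [10]. We need the following global statement.

**Lemma 1.** *For $\lambda<1$, consider the zeros of $\xi\mapsto w'_\lambda(-\xi)$.*

1. *The non-real zeros are simple, have positive real parts, and have pairwise distinct imaginary parts.*
2. *There is a smooth $\eta_0(\lambda)>0$ such that the strip $|\operatorname{Im}\xi|\le\eta_0(\lambda)$ contains exactly two zeros $\xi_\pm(\lambda)$, counted with multiplicity, both in its interior. For $\lambda\ge\Theta_0$ they are the real solutions $\xi_-\le\xi_+$ of $\mu=\lambda$. For $\lambda<\Theta_0$ we have $\xi_-=\overline{\xi_+}$ and $\operatorname{Im}\xi_+>0$.*
3. *The real functions $m=\frac12(\xi_++\xi_-)$ and $d=-\frac14(\xi_+-\xi_-)^2$ are analytic on $(-\infty,1)$. They satisfy $m(\Theta_0)=\xi_0$, $d(\Theta_0)=0$ and $d'(\Theta_0)=-1/\omega$.*

### 1.3. New results

The first theorem needs no symmetry or non-degeneracy.

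**Theorem 1.** *Fix $0<b_0<b_1<b$. There are $\hbar_0>0$ and real functions*
$$Q,M\in C^\infty\big(\mathbb R/2L\mathbb Z\times[0,b_1]\times[0,\hbar_0]\big)$$
*with the following property. Let $z_1\le z_2\le\cdots$ be the values $z\in[0,b_1]$ for which*
$$-\hbar^2y''+Q(s,z,\hbar)y=0,\qquad y(s+2L)=e^{i\theta}y(s),\qquad \theta=\frac\Phi h-\frac1\hbar\int_0^{2L}M(s,z,\hbar)\,ds\tag{1}$$
*has a nonzero solution, repeated according to the dimension of the solution space. Then for every $N$,*
$$|\lambda_j(h)-hz_j|\le C_Ne^{-N/\hbar}\quad\text{whenever }\lambda_j(h)\le b_0h\text{ or }z_j\le b_0.\tag{2}$$

*Write $Q=Q_0+\hbar Q_1+\cdots$, and similarly for $M$. With $\lambda=z/\beta(s)$ and $\xi_\pm=\xi_\pm(\lambda)$,*
$$Q_0=\beta\,d(\lambda),\quad M_0=\sqrt\beta\,m(\lambda),\quad Q_1=-\tfrac12\sqrt\beta\,(\xi_+-\xi_-)(k^1_+-k^1_-),\quad M_1=\tfrac12(k^1_++k^1_-),$$
*where*
$$k^1_\pm=(2\kappa-\nu)\frac{1-(\xi_\pm^2-\lambda)^2}{6(\xi_\pm^2-\lambda)}-\lambda\nu\Big(\xi_\pm\frac{d\xi_\pm}{d\lambda}-\frac12\Big).\tag{3}$$
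*At $\lambda=\Theta_0$, the formulas for $Q_1$ and $M_1$ are extended by continuity. If $\Omega$ and $B$ are invariant under a reflection acting on $\Gamma$ by $s\mapsto-s$, then $Q$ and $M$ are even in $s$.*

For the next two theorems, assume this reflection symmetry and fix $n\ge1$. In each case there will be an even function $V\ge0$ on $\Gamma$ that vanishes only at $\pm s_*$, where $0<s_*<L$, and satisfies $V(s)\sim g^2(s-s_*)^{2p}$ with $g>0$. Define
$$\Gamma_u=(-s_*,s_*),\quad\Gamma_d=(s_*,2L-s_*),\quad S_\alpha=\int_{\Gamma_\alpha}\sqrt V\,ds\ \ (\alpha=u,d),\quad S=\min(S_u,S_d).$$
If $p=1$ and $U$ is smooth, real and even with $U(s_*)=-(2n-1)g$, put
$$A_\alpha[U]=\frac{(2g)^n}{(n-1)!}\sqrt{\frac g\pi}\ \lim_{\delta\downarrow0}\delta^{2n-1}\exp\Big(-\frac12\int_{\Gamma_\alpha^\delta}\frac{U}{\sqrt V}\,ds\Big)\in(0,\infty).$$
Here $\Gamma_\alpha^\delta$ is $\Gamma_\alpha$ shortened by $\delta$ at both ends.

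**Theorem 2 (variable field).** *Suppose that $\beta$ attains its minimum exactly at $\pm s_*$, that $\beta''(s_*)>0$, and that $z_*:=\Theta_0\beta(s_*)<b$. Set*
$$V=\beta\,\big(\operatorname{Im}\xi_+(z_*/\beta)\big)^2,\qquad g^2=\frac{\Theta_0\beta''(s_*)}{2\omega},\qquad \gamma_n=\omega\big((2n-1)g+Q_1(s_*,z_*)\big).$$
*Then*
$$\lambda_{2n}-\lambda_{2n-1}=2\omega\,h^{\frac74-\frac n2}\Big|a_ue^{-S_u/\sqrt h}+e^{i\vartheta}a_de^{-S_d/\sqrt h}\Big|+O(h^\infty)e^{-S/\sqrt h}.$$
*The real functions $a_u,a_d,\vartheta$ of $h$ have complete expansions in powers of $\sqrt h$, beginning with*
$$a_\alpha=A_\alpha\big[(Q_1+\gamma_n\partial_zQ_0)(\cdot,z_*)\big]+O(\sqrt h),$$
$$\vartheta=\frac\Phi h-\int_0^{2L}\Big(\frac{M_0}{\sqrt h}+M_1+\gamma_n\partial_zM_0\Big)(s,z_*)\,ds+O(\sqrt h).$$

The condition $z_*<b$ is the usual one for the low eigenfunctions to concentrate at the boundary. The variation of $B$ is otherwise unrestricted. For example, the theorem applies to the unit disc with $B=1+ax_2^2$ for every $a>0$.

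**Theorem 3 (curvature wells).** *Suppose $\beta\equiv1$ and $b>\Theta_0$. Put*
$$K=C_1\kappa-(C_1/2+\xi_0^3)\nu,\qquad V=(K_{\max}-K)/\omega,\qquad\varepsilon=h^{1/4}.$$
*Assume that $V$ vanishes exactly at $\pm s_*$, to finite order $2p$.*

*If $p=1$, then*
$$\lambda_{2n}-\lambda_{2n-1}=2\omega\,h^{\frac{15}8-\frac n4}\big|a_ue^{-S_u/\varepsilon}+e^{i\vartheta}a_de^{-S_d/\varepsilon}\big|+O(h^\infty)e^{-S/\varepsilon}.$$
*Here $a_\alpha$ and $\vartheta$ have complete expansions in powers of $\varepsilon$, and $a_\alpha=A_\alpha[-(2n-1)g]+O(\varepsilon)$.*

*If $p\ge2$, then*
$$\lambda_{2n}-\lambda_{2n-1}=4\omega\,c_{p,n}^2\,g^{\frac2{p+1}}h^{\frac32+\frac p{2p+2}}\Big(\big|e^{-S_u/\varepsilon}+e^{i\vartheta}e^{-S_d/\varepsilon}\big|+o(e^{-S/\varepsilon})\Big).$$
*Here $c_{p,n}=\lim_{X\to+\infty}X^{p/2}e^{X^{p+1}/(p+1)}|\Psi_n(X)|>0$, where $\Psi_n$ is the $n$-th normalized eigenfunction of $D_X^2+X^{2p}$.*

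*In both cases*
$$\vartheta=\frac\Phi h-\frac{2L\xi_0}{\sqrt h}+2LK_{\max}m'(\Theta_0)-\int_0^{2L}M_1(s,\Theta_0)\,ds+o(1).$$

The formula of [1] is the leading term of the case $B\equiv1$, $p=n=1$.

**Method.** We treat $s$ as a time variable, as in the centre manifold reductions of Kirchgässner and Mielke [11]. Lemma 1 supplies the required spectral gap at every point of $\Gamma$, however large $B$ is there. Conservation of current then makes the reduced equation real.

## 2. Model estimates

Write $X=(x,\tau)$, $\Pi_0=1$, $\Pi_1=D_x-\tau$, $\Pi_2=D_\tau$ and $\Pi=(\Pi_1,\Pi_2)$. On the plane or on the half-plane $\{\tau>0\}$, let $\mathcal H$ be the space with norm $(\sum_{j=0}^2\|\Pi_ju\|^2)^{1/2}$, and let $\mathcal H'$ be its antidual. Our operators $T:\mathcal H\to\mathcal H'$ are defined by forms $\sum_{j,l}\int c_{jl}\Pi_ju\,\overline{\Pi_lv}$ with bounded coefficients. This class is stable under conjugation by $e^\psi$ for Lipschitz $\psi$.

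**Freezing coefficients.** Choose $0\le\chi\in C_c^\infty(-\frac34,\frac34)$ with $\sum_j\chi(\cdot-j)^2=1$. For $R\ge1$ put $\chi_{jl}=\chi(x/R-j)\chi(\tau/R-l)$. The Leibniz rule, bounded overlap and duality give
$$\|u\|_{\mathcal H}^2\le\sum\|\chi_{jl}u\|_{\mathcal H}^2,\quad \sum\|\chi_{jl}f\|^2_{\mathcal H'}\le C\|f\|^2_{\mathcal H'},\quad\sum\|[T,\chi_{jl}]u\|^2_{\mathcal H'}\le \frac C{R^2}\|u\|^2_{\mathcal H}.\tag{4}$$
Suppose that on each $\operatorname{supp}\chi_{jl}$ the coefficients of $T$ are within $\delta$ of those of an operator $T_{jl}$. Suppose also that $\|v\|_{\mathcal H}\le C_0\|T_{jl}v\|_{\mathcal H'}$ for $v$ supported there. Summing over $j,l$ gives
$$\|u\|_{\mathcal H}\le C\|Tu\|_{\mathcal H'}+C(R^{-1}+\delta)\|u\|_{\mathcal H}.$$
The last term is absorbed if $R$ is large and $\delta$ is small. Below we have $\delta=O_R(\hbar)$, and we choose $R$ first.

**Lemma 2.** *Let $G$ be a real positive definite $2\times2$ matrix with $\det G=1$, let $\lambda<1$, and let $\psi$ be real with $|\nabla\psi|\le N$. On the plane, $T=e^{-\psi}(\Pi\cdot G\Pi-\lambda)e^\psi:\mathcal H\to\mathcal H'$ is invertible. The inverse is bounded uniformly for $(G,\lambda,N)$ in compact sets.*

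*Proof.* An area-preserving linear map and a change of gauge reduce to $G=I$. By Mehler's formula, the kernel of $e^{-t\Pi^2}$ has modulus $(4\pi\sinh t)^{-1}e^{-\coth t\,|X-Y|^2/4}$. Since $N|Y|\le\frac18\coth t\,|Y|^2+2N^2$, Schur's test gives
$$\|e^{-\psi}e^{-t\Pi^2}e^\psi\|_{L^2\to L^2}\le4e^{2N^2}e^{-t}.$$
For bounded $\psi$, integration against $e^{\lambda t}$ gives $\|T^{-1}\|_{L^2\to L^2}\le4e^{2N^2}/(1-\lambda)$. Since $T+C$ is coercive for large $C$, the resolvent identity upgrades this to a bound $\mathcal H'\to\mathcal H$. For general $\psi$, truncating $\psi$ gives the a priori estimates for $T$ and $T^*$ on compactly supported functions, which are dense. ∎

**Lemma 3.** *Let $|\operatorname{Im}\xi|\le N$ and let $\lambda$ lie in a compact subset of $(-\infty,1)$. For large $|\operatorname{Re}\xi|$, the operator $\mathfrak h(\xi)-\lambda$ has a uniformly bounded inverse with respect to the form norm of $\mathfrak h(\operatorname{Re}\xi)+1$ and its dual.*

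*Proof.* As $\operatorname{Re}\xi\to-\infty$ the form is coercive. As $\operatorname{Re}\xi\to+\infty$ it is coercive on functions supported in $\tau\le\frac12\operatorname{Re}\xi$.

For functions supported in $\tau\ge\frac14\operatorname{Re}\xi$, use the operator on the whole line. It has a uniformly bounded inverse, by Lemma 2 with $\psi$ linear in $x$ and Fourier transformation. Combine the two estimates by a partition of unity, whose commutators are $O(1/\operatorname{Re}\xi)$. The adjoint is treated in the same way. ∎

**Proof of Lemma 1.** We use Hille's Green transform [12]. For real $y\ne0$, put $j(x)=y^{-1}\operatorname{Im}(\overline ww')(x+iy)$. The equation gives
$$j'(x)=2x|w(x+iy)|^2,\qquad j(+\infty)=0.$$
Thus $j<0$ on $[0,\infty)$, and $j$ is strictly decreasing on $(-\infty,0]$. Hence $w'$ has at most one zero on the line $\operatorname{Im}t=y$, and such a zero has $x<0$. It is simple, since $w''=(t^2-\lambda)w\ne0$ there. This proves part 1.

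The real zeros are the solutions of $\mu(\xi)=\lambda$. They are simple unless $\xi^2=\lambda$, that is, unless $\xi=\xi_0$. In that case the zero is exactly double, because $w'''(-\xi_0)=-2\xi_0w(-\xi_0)\neq0$.

For $\lambda<\Theta_0$ there is no real zero, but there is a complex one. Otherwise $w'=e^P$ with $\deg P\le2$, because $w'$ is entire of order at most $2$. Then $P'e^P=(t^2-\lambda)w$ forces $P'=0$ and $w=0$, which is absurd.

The zeros are symmetric under conjugation. By Lemma 3, those in a given horizontal strip stay in a compact set, locally uniformly in $\lambda$. With part 1, this shows that for each $\lambda$ the admissible values of $\eta_0$ form a nonempty interval. By Rouché's theorem, an admissible value remains admissible for nearby $\lambda$. A partition of unity proves part 2.

The symmetric functions of $\xi_\pm$ are analytic by the argument principle. The values in part 3 follow from $\mu(\xi)=\Theta_0+\omega(\xi-\xi_0)^2+O(|\xi-\xi_0|^3)$. ∎

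We also record two identities. For $\xi=\xi_\pm(\lambda)$, let $v(\tau)=w_\lambda(\tau-\xi)/w_\lambda(-\xi)$, so that $v(0)=1$ and $v'(0)=0$. Then
$$2\int_0^\infty(\xi-\tau)v^2\,d\tau=\xi^2-\lambda,\qquad\int_0^\infty\tau\big(v'^2-(\xi-\tau)^2v^2\big)d\tau=\frac{1-(\xi^2-\lambda)^2}6.\tag{5}$$
Indeed, with $y=\tau-\xi$ and $E=v'^2-(y^2-\lambda)v^2$, the respective primitives are
$$E\qquad\text{and}\qquad\Big(\frac{y^2}3+\frac{\xi y}2+\frac\lambda6\Big)E+\Big(\frac y3+\frac\xi2\Big)vv'-\frac{v^2}6 .$$

## 3. Passing to a half-cylinder

Near $\Gamma$, put $\mathfrak a=1-t\kappa$ and use the flux coordinate $r=\int_0^tB\mathfrak a\,dt'$. Then $B\,dx_1\wedge dx_2=ds\wedge dr$, so $\mathbf A$ is gauge equivalent to $(\Phi/2L-r)\,ds$. The area element is $\rho\,ds\,dr$, and the Dirichlet form has coefficient matrix $G$, where
$$\rho=\frac1B,\qquad G=\frac1{B\mathfrak a^2}\begin{pmatrix}1&r_s\\ r_s&r_s^2+B^2\mathfrak a^4\end{pmatrix}.$$
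Keep these coefficients for $r\le r_0$, with $r_0$ small. Extend them to all $r\ge0$ by composing with a smooth map $[0,\infty)\to[0,2r_0]$ that is the identity on $[0,r_0]$ and is eventually constant. Then
$$\det G=1,\quad0<\rho\le1/b,\quad G(s,0)=\operatorname{diag}(1/\beta,\beta),\quad\rho(s,0)=1/\beta.\tag{6}$$

Set $(s,r)=\hbar X$ and gauge away $\Phi/2L$. Near $\Gamma$, the form of $h^{-1}\mathcal L_h-z$ becomes
$$q(u,v)=\int\big(G(\hbar X)\Pi u\cdot\overline{\Pi v}-z\rho(\hbar X)u\bar v\big)\,dX.\tag{7}$$
It is integrated over one period, on functions satisfying
$$u(x+2L/\hbar,\tau)=e^{i\Phi/h}u(x,\tau).\tag{8}$$
Let $\mathcal N_\hbar\ge0$ be the operator in $L^2(\rho\,dX)$ defined on the whole half-cylinder by (7) with $z=0$ and (8).

**Lemma 4.** *The spectrum of $\mathcal N_\hbar$ below $b$ is discrete, and its eigenvalues $z_j$ satisfy (2).*

*Proof.* Since $\det G=1$, we have $G\Pi u\cdot\overline{\Pi u}\ge2|\operatorname{Im}(\Pi_1u\,\overline{\Pi_2u})|$. If $u$ vanishes near $\tau=0$, integration by parts shows that its energy is at least $\int|u|^2\ge b\int\rho|u|^2$. Persson's theorem gives discreteness.

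Let $u$ be an eigenfunction of $\mathcal N_\hbar$ or $h^{-1}\mathcal L_h$ with eigenvalue $z\le b_1$. Take a cutoff $\chi_1$ that vanishes near $\Gamma$ and equals $1$ outside $\{r<r_0/4\}$. Take a smooth bounded $\phi$ that equals $0$ on $\{r\le r_0/4\}$ and $N$ outside $\{r<r_0/2\}$.

Apply Lemma 2 and the freezing argument to $e^{\phi/\hbar}\chi_1u$. For $\mathcal L_h$, a local gauge change makes the rescaled potential $O_R(\hbar)$-close to that of a constant field of strength at least $b$, so the lemma applies there too. Since $\phi=0$ on $\operatorname{supp}\nabla\chi_1$, the rescaled form norm of $e^{\phi/\hbar}\chi_1u$ is at most $C_N\|u\|$. Thus $u$ is $O(e^{-N/\hbar})\|u\|$ in form norm outside $\{r<r_0/2\}$, for every $N$.

The operator $\mathcal L_h$ has at most $Ch^{-2}$ eigenvalues below $b_1h$, by comparison with the Neumann Laplacian. For $j\le Ch^{-2}+1$, suppose the $j$-th eigenvalue of either operator is at most $b_1$. Cut off its first $j$ eigenfunctions inside $\{r<r_0\}$ and use them as trial functions for the other operator. The min-max principle shows that $\mathcal N_\hbar$ has at most $Ch^{-2}$ eigenvalues below $b_0$, and gives (2). ∎

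## 4. The space of edge solutions

Let $\mathfrak p=(s,z,\hbar)$ with $z\in[0,b_1]$ and $\hbar\ge0$. Define $P_{\mathfrak p}$ on the half-plane by (7), with coefficients evaluated at $(s+\hbar x,\hbar\tau)$. Put
$$\eta(s,z)=\sqrt\beta\,\eta_0(z/\beta),\qquad\psi_{\mathfrak p}(x)=\Big|\int_0^x\eta(s+\hbar x',z)\,dx'\Big|,\qquad\mathcal E_{\mathfrak p}=\{u\in e^{\psi_{\mathfrak p}}\mathcal H:P_{\mathfrak p}u=0\}.$$
With $Q_0,M_0$ as in Theorem 1, the numbers $k_\pm=\sqrt\beta\,\xi_\pm(z/\beta)$ are the roots of
$$\Delta(k)=(k-M_0)^2+Q_0.$$

Fix a real even $\zeta\in C_c^\infty(\mathbb R)$ of integral $1$, and write $\hat\zeta(k)=\int\zeta e^{-ikx}dx$. Take its support so small that $\operatorname{Re}\big(\hat\zeta(k_\pm)^2\big)>0$ for all $(s,z)$. Define
$$\Lambda_{\mathfrak p}u=\big(f(0),\,(D-M_0(s,z))f(0)\big)\in\mathbb C^2,\qquad f=\zeta*u(\cdot,0).$$

**Proposition 5.** *For $0\le\hbar\le\hbar_0$, the map $\Lambda_{\mathfrak p}:\mathcal E_{\mathfrak p}\to\mathbb C^2$ is bijective. Its inverse is $C^\infty$ in $\mathfrak p$, up to $\hbar=0$, in the $\mathcal H$-norm over every strip $\{|x|\le C\}$.*

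*Proof.* We invert
$$\mathcal T_{\mathfrak p}=\big(e^{-\psi_{\mathfrak p}}P_{\mathfrak p}e^{\psi_{\mathfrak p}},\ \Lambda_{\mathfrak p}e^{\psi_{\mathfrak p}}\big):\mathcal H\to\mathcal H'\oplus\mathbb C^2 .$$

*Step 1: the case $\hbar=0$.* After a dilation, the Fourier fibres $\hat P(k)$ of $P=P_{\mathfrak p}$ are $\mathfrak h(k/\sqrt\beta)-z/\beta$. By Lemmas 1 and 3 they are uniformly invertible on the lines $\operatorname{Im}k=\mp\eta$. Hence $P$ has inverses
$$R_\pm:e^{\pm\eta x}\mathcal H'\to e^{\pm\eta x}\mathcal H .$$
Let $\chi_+(x)$ be smooth, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Then $R_+\chi_++R_-(1-\chi_+)$ is a right inverse of $P$ in the spaces with weight $e^{\eta|x|}$.

If $u\in\mathcal E_{\mathfrak p}$, then $f_0=P(\chi_+u)$ has bounded $x$-support, and $u=(R_+-R_-)f_0$. Shift the Fourier contour. This is legitimate by Lemma 3, since $\hat f_0$ is entire and is square integrable in the dual fibre norms on horizontal lines, uniformly in the strip. Thus $u$ is a sum of residues of $e^{ikx}\hat P(k)^{-1}\hat f_0(k)$ at $k_\pm$, up to a constant factor.

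The Green kernel of $\mathfrak h(\xi)-\lambda$ is an entire function of $\xi$ divided by $w'_\lambda(-\xi)$. The order of each pole is therefore at most the order of the corresponding zero, and so $\Delta(D_x)u=0$.

It follows that $\mathcal E_{\mathfrak p}$ is spanned by $e_{k_+}$ and $e_{k_-}$, where
$$e_k=e^{ikx}\,\frac{w_\lambda((\tau-k)/\sqrt\beta)}{w_\lambda(-k/\sqrt\beta)}.$$
At a double root it is spanned by $e_k$ and $\partial_ke_k$. Since $\hat\zeta(k_\pm)\ne0$, the map $u\mapsto f$ is a bijection onto $\ker\Delta(D)$. Hence $\mathcal T_{\mathfrak p}$ is invertible. Its inverse, and the conjugated operators $R_\pm$, are bounded uniformly in $(s,z)$ by norm continuity and compactness.

*Step 2: small $\hbar$.* Freeze the coefficients, including $\eta$, at the centre of each patch.

- Patches with $l\ge1$ miss the boundary, and Lemma 2 applies. That lemma allows the kink of the weight at $x=0$.
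- Patches with $l=0$ and $j\ne0$ lie in $\{\pm x>0\}$. There we use the inverses $R_\pm$ at the point $s+\hbar Rj$.
- On the patch $j=l=0$ we use $\mathcal T_{(s,z,0)}^{-1}$.

For large $R$ we have $\Lambda\chi_{00}=\Lambda$, and $\Lambda\chi_{jl}=0$ for all other patches. Summing by (4) gives $\|u\|\le C\|\mathcal T_{\mathfrak p}u\|$. The adjoints of the same models give $\|v\|+|c|\le C\|\mathcal T_{\mathfrak p}^*(v,c)\|$, since $c\in\mathbb C^2$ enters only on the central patch. Thus $\mathcal T_{\mathfrak p}$ is uniformly invertible.

*Step 3: smoothness.* We use a scale of spaces, as in [13]. Conjugation by $e^{\delta\langle X\rangle}$ changes $\mathcal T_{\mathfrak p}$ by $O(\delta)$. So for $0\le\delta\le\delta_0$, the inverse $\mathcal T_{\mathfrak p}^{-1}$ is uniformly bounded between the spaces with extra decay $e^{-\delta\langle X\rangle}$.

Every $\mathfrak p$-derivative of the coefficients grows at most polynomially in $X$. Hence $\mathcal T_{\mathfrak p}$ is $C^\infty$ in operator norm from level $\delta$ to any level $\delta'<\delta$. The resolvent identity shows that $\mathcal T_{\mathfrak p}^{-1}$ is differentiable between such levels, with
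$$\partial\mathcal T^{-1}=-\mathcal T^{-1}(\partial\mathcal T)\mathcal T^{-1}.\tag{9}$$
Iterating through intermediate levels gives all derivatives. Finally, $\Lambda_{\mathfrak p}^{-1}c=e^{\psi_{\mathfrak p}}\mathcal T_{\mathfrak p}^{-1}(0,c)$. ∎

## 5. Proof of Theorem 1

### 5.1. An exact first-order system

Let $\hbar>0$. Translation by $s/\hbar$ maps $\mathcal E_{(0,z,\hbar)}$ onto $\mathcal E_{(s,z,\hbar)}$, because the translated weights differ by a bounded function. For $u\in\mathcal E_{(0,z,\hbar)}$, put
$$F(s)=\Lambda_{(s,z,\hbar)}\big(u(\cdot+s/\hbar,\cdot)\big)=\big(f,\ Df-M_0(s,z)f\big)(s/\hbar).$$
The vector $\hbar D_sF$ is a linear combination of $f,Df,D^2f$ at $s/\hbar$, with coefficients smooth in $\mathfrak p$. Proposition 5 therefore gives
$$\hbar D_sF=A(s,z,\hbar)F,\qquad A|_{\hbar=0}=A_0=\begin{pmatrix}M_0&1\\-Q_0&M_0\end{pmatrix},\tag{10}$$
with $A$ smooth and periodic in $s$. The map $u\mapsto F$ is a bijection onto the solutions of (10).

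Eigenfunctions of $\mathcal N_\hbar$ lift to elements of $\mathcal E_{(0,z,\hbar)}$, because $\inf\eta>0$. Conversely, an element of this space satisfying (8) lies in $\ker(\mathcal N_\hbar-z)$. So this kernel is isomorphic to the space of solutions of (10) with $F(s+2L)=e^{i\Phi/h}F(s)$.

### 5.2. The current

For $u,\tilde u\in\mathcal E_{\mathfrak p}$, define
$$J(u,\tilde u)=\int\zeta(x)\big[(G\Pi u)_1\overline{\tilde u}+u\,\overline{(G\Pi\tilde u)_1}\big]dX=(\Lambda\tilde u)^*\,\mathsf H(\mathfrak p)\,\Lambda u .$$
The matrix $\mathsf H$ is smooth and Hermitian. For real $\chi\in C_c^\infty(\mathbb R_x)$ we have $q(u,\chi\tilde u)-q(\chi u,\tilde u)=0$. This says that the integral vanishes when $\zeta$ is replaced by $\chi'$. Hence it is unchanged when $\zeta$ is translated, so $\tilde F^*\mathsf HF$ is constant along solutions of (10).

Let $\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. We claim that $\sigma\mathsf H$ has no eigenvalue in $(-\infty,0]$ for small $\hbar$. By compactness it suffices to check this at $\hbar=0$.

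There, conservation gives $\mathsf HA_0=A_0^*\mathsf H$. Also $\sigma A_0=A_0^*\sigma$, so $\sigma\mathsf H$ commutes with $A_0$. Suppose $\lambda\ne\Theta_0$, and let $k=\sqrt\beta\,\xi$ be one of $k_\pm$. The corresponding eigenvector of $A_0$ is $\Lambda e_k=\hat\zeta(k)(1,k-M_0)$. By (5), $J(e_k,e_{\bar k})=\xi^2-\lambda$. The eigenvalue of $\sigma\mathsf H$ on this vector is therefore
$$\frac1{\sqrt\beta\,\hat\zeta(k)^2}\cdot\frac{\xi^2-\lambda}{2(\xi-m(\lambda))}.$$
The first factor has positive real part. So does the second:

- For $\lambda>\Theta_0$ it is positive, by the formula for $\mu'$.
- For $\lambda<\Theta_0$ its real part is $\operatorname{Re}\xi>0$, by Lemma 1.
- As $\lambda\to\Theta_0$ it tends to $\xi_0$.

This proves the claim, the case $\lambda=\Theta_0$ following by continuity.

Let $\mathsf S=(\sigma\mathsf H)^{1/2}$ be the principal square root. It is smooth and periodic, and it commutes with $A_0$ at $\hbar=0$. It satisfies $\mathsf S^*\sigma=\sigma\mathsf S$, hence $\mathsf S^*\sigma\mathsf S=\mathsf H$.

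The vector $Z=\mathsf SF$ solves $\hbar D_sZ=\mathcal AZ$, where $\mathcal A=\mathsf SA\mathsf S^{-1}+\hbar(D_s\mathsf S)\mathsf S^{-1}$. Since $\tilde Z^*\sigma Z$ is conserved, $\sigma\mathcal A$ is Hermitian. Thus
$$\mathcal A=\begin{pmatrix}M-i\mathsf a&\mathsf b\\-\mathsf c&M+i\mathsf a\end{pmatrix},\qquad(M,\mathsf a,\mathsf b,\mathsf c)|_{\hbar=0}=(M_0,0,1,Q_0),$$
with $M,\mathsf a,\mathsf b,\mathsf c$ real and smooth. This defines $M$.

The vector $Y=\exp(-\frac i\hbar\int_0^sM)\,(Z_1,iZ_2)$ satisfies
$$\hbar Y_1'=\mathsf aY_1+\mathsf bY_2,\qquad \hbar Y_2'=\mathsf cY_1-\mathsf aY_2.$$
Eliminate $Y_2$ and set $y=\mathsf b^{-1/2}Y_1$. We obtain $\hbar^2y''=Qy$, where
$$Q=\mathsf a^2+\mathsf b\mathsf c+\hbar\,\mathsf b\,(\mathsf a/\mathsf b)'+\hbar^2\,\mathsf b^{1/2}(\mathsf b^{-1/2})''.\tag{11}$$
Condition (8) becomes the Floquet condition in (1). So the $z_j$ are exactly the eigenvalues of $\mathcal N_\hbar$ in $[0,b_1]$, with multiplicity. Lemma 4 gives (2).

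### 5.3. Reflection

The construction applies to any smooth periodic data $(G,\rho)$ that satisfy (6) and are independent of $r$ for large $r$. We keep $\zeta$ and $\eta_0$ fixed.

Reflect the data by replacing $s$ with $-s$ and changing the sign of $G_{12}$. The map $u\mapsto\overline{u(-x,\tau)}$ sends solutions to solutions for the reflected data. It replaces each of $F,A,\mathsf H,\mathsf S,\mathcal A$ by its complex conjugate evaluated at $-s$. By (11), $Q(s)$ and $M(s)$ are replaced by $Q(-s)$ and $M(-s)$. This proves the symmetry assertion.

### 5.4. The first-order terms

By (9) and the formulas above, $Q_1$ and $M_1$ are affine functions of
$$(\beta',\ \partial_rG_{12},\ \partial_rG_{22},\ \partial_r\rho)(s,0),$$
with coefficients depending only on $\beta(s)$ and $z$. Reflection reverses the first two entries and preserves $Q_1$ and $M_1$. We may therefore set those two entries to zero. In other words, it suffices to compute for diagonal, $s$-independent data with the same $\beta$, $\partial_rG_{22}$ and $\partial_r\rho$.

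For such data $\mathcal A$ is constant in $s$. Its eigenvalues $k_\pm(\hbar)$ satisfy $M=\frac12(k_++k_-)$ and $Q=-\frac14(k_+-k_-)^2$. For $\lambda\ne\Theta_0$ they are smooth in $\hbar$, and by translation invariance they correspond to solutions $e^{ik_\pm(\hbar)x}v_\hbar(\tau)$.

Dilate $\tau$ by $\sqrt\beta$, and put $\epsilon=\hbar/\sqrt\beta$ and $\xi=k/\sqrt\beta$. To first order in $\epsilon$, the symmetric bilinear fibre form is
$$\int\big(1+\epsilon(\nu-2\kappa)\tau\big)v'^2+\big(1-\epsilon(\nu-2\kappa)\tau\big)(\xi-\tau)^2v^2-\lambda(1-\epsilon\nu\tau)v^2 .$$
Pair the equation for $v_\hbar$ bilinearly with the rapidly decaying function $v$ of (5), and differentiate at $\epsilon=0$. Since $\partial_\epsilon\xi=\partial_\hbar k=:k^1$, we get
$$(\xi^2-\lambda)k^1+(\nu-2\kappa)\frac{1-(\xi^2-\lambda)^2}6+\lambda\nu\int\tau v^2=0 .$$
Differentiating in $\lambda$ instead gives $\int v^2=(\xi^2-\lambda)\,d\xi/d\lambda$. With (5), this yields $\int\tau v^2=(\xi^2-\lambda)(\xi\,d\xi/d\lambda-\frac12)$. Formula (3) follows, and Theorem 1 is proved. ∎

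## 6. Double wells for Hill's equation

The methods in this section are classical: see [14] for the interaction matrix, [15] for flux on the circle, and [16] for degenerate wells. We give the proof because our potential and flux depend on the energy.

Let $W(s,e,\varepsilon)$ be real and smooth for small $|e|$ and $\varepsilon\ge0$, and even and $2L$-periodic in $s$. Assume that $V=W(\cdot,0,0)$ is as in §1.3 and that $\partial_eW(s_*,0,0)=-1$. If $p\ge2$, assume also $\partial_\varepsilon W(\cdot,0,0)=0$. Let $\theta(e,\varepsilon)$ be real and smooth in $e$, with $\partial_e\theta=O(1/\varepsilon)$. The length and energy scales of a well are
$$\ell=(\varepsilon/g)^{1/(p+1)},\qquad\mathfrak e=\varepsilon^2/\ell^2 .$$

**Proposition 6.** *Fix $n$ and a sufficiently large $C_0$. Let $e_1\le e_2\le\cdots$ be the values $|e|\le C_0\mathfrak e$, with multiplicity, for which*
$$-\varepsilon^2y''+Wy=0,\qquad y(s+2L)=e^{i\theta}y(s)$$
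*has a nonzero solution. For small $\varepsilon$ there are at least $2n$ such values, and there is $e_*=O(\mathfrak e)$ with*
$$e_{2n}-e_{2n-1}=2\big|t_ue^{-S_u/\varepsilon}+e^{i\theta(e_*,\varepsilon)}t_de^{-S_d/\varepsilon}\big|+\mathcal R\,e^{-S/\varepsilon}.$$

*If $p\ge2$, then $t_u=t_d=2c_{p,n}^2\mathfrak e$ and $\mathcal R=o(\mathfrak e)$.*

*If $p=1$, then $\mathcal R=O(\varepsilon^\infty)$. Moreover, $e_*/\varepsilon$ and $\varepsilon^{n-3/2}t_\alpha$ have complete expansions in powers of $\varepsilon$, with respective leading terms*
$$\tilde e_0=(2n-1)g+\partial_\varepsilon W(s_*,0,0),\qquad A_\alpha\big[(\partial_\varepsilon W+\tilde e_0\partial_eW)(\cdot,0,0)\big].$$

*Proof.* All estimates are uniform for $|e|\le C_0\mathfrak e$. Let $E_j(e)$ be the eigenvalues of $H=-\varepsilon^2\partial_s^2+W(\cdot,e,\varepsilon)$ with the Floquet condition. Fix a small $\delta>0$. Let $E(e)$ and $\varphi$ be the $n$-th Dirichlet eigenvalue and real normalized eigenfunction on $I=(-\delta,L+\delta)$. Put $x=s-s_*$ and $\phi(s)=|\int_{s_*}^s\sqrt V|$.

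We have $W=V+O(\mathfrak e)$. Rescaling $x=\ell X$, IMS localization and min-max show that $E$, $E_{2n-1}$ and $E_{2n}$ all equal
$$\mathfrak e\,(\mathsf E_n+o(1))+\varepsilon\,\partial_\varepsilon W(s_*,0,0)-e,\tag{12}$$
where $\mathsf E_n$ is the eigenvalue of $\Psi_n$. The remaining eigenvalues are at distance at least $c\,\mathfrak e$. Also $\ell^{1/2}\varphi(s_*+\ell X)\to\pm\Psi_n(X)$ locally uniformly. Agmon's estimate gives $|\varphi|+|\varphi'|\le C_\gamma e^{-(\phi-\gamma)/\varepsilon}$ for every $\gamma>0$.

*Step 1: the interaction.* Let $f_1=\chi\varphi$, where $\chi\in C_c^\infty(I)$ equals $1$ on $[-\delta/2,L+\delta/2]$. Let $f_2(s)=f_1(-s)$. Extend both by the Floquet condition.

Their Gram matrix is the identity up to $O(e^{-c/\varepsilon})$. The residuals $r_i=(H-E)f_i$ satisfy
$$\|r_i\|=O(e^{-(S/2+c)/\varepsilon}),\qquad\langle r_i,f_i\rangle=O(e^{-(S+c)/\varepsilon}).$$
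The function $f_2$ solves $(H-E)f_2=0$ on $[-\delta,0]$ and on $[L,L+\delta]$. Integration by parts on these intervals gives
$$\langle r_1,f_2\rangle=-(w_u+e^{-i\theta}w_d),\qquad w_u=2\varepsilon^2\varphi\varphi'(0),\quad w_d=-2\varepsilon^2\varphi\varphi'(L).$$
Both $w_u$ and $w_d$ are positive, since $W>E$ on these intervals and $\varphi$ vanishes at their outer ends.

Projecting the $f_i$ onto the spectral subspace of $E_{2n-1},E_{2n}$ changes $\langle(H-E)f_i,f_j\rangle$ by $O(\max_i\|r_i\|^2/\mathfrak e)$. After orthonormalizing, we find
$$E_{2n-1},\,E_{2n}=E\mp|w_u+e^{i\theta}w_d|+O(e^{-(S+c')/\varepsilon}).\tag{13}$$

*Step 2: the tails for $p\ge2$.* Apply the Liouville–Green theorem [17, Ch. 6] on $[s_*+R\ell,L+\delta]$, with main coefficient $V/\varepsilon^2$. It gives two solutions $V^{-1/4}e^{\pm\phi/\varepsilon}(1+\text{error})$. The errors, and their derivatives times $\varepsilon/\sqrt V$, are bounded by a constant times
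$$\int\Big(\varepsilon V^{-1/4}|(V^{-1/4})''|+\frac{|W-E-V|}{\varepsilon\sqrt V}\Big)ds=O(R^{-p-1}+R^{1-p}).$$
Since $\varphi(L+\delta)=0$, the growing solution makes an exponentially small relative contribution on $[s_*+R\ell,L]$. There,
$$\varphi=C_\varepsilon V^{-1/4}e^{-\phi/\varepsilon}\big(1+O(R^{1-p})\big),\qquad w_d=2\varepsilon C_\varepsilon^2e^{-S_d/\varepsilon}\big(1+O(R^{1-p})+o(1)\big).$$
Match with $\ell^{-1/2}\Psi_n$ at $x=R\ell$. Letting $\varepsilon\to0$ and then $R\to\infty$ gives $C_\varepsilon^2\sim c_{p,n}^2g\ell^{p-1}$. The same theorem shows that $c_{p,n}$ is finite and nonzero. The left tail is treated identically, by the parity of $\Psi_n$. Hence
$$w_\alpha\sim2c_{p,n}^2\,\mathfrak e\,e^{-S_\alpha/\varepsilon}.\tag{14}$$

*Step 3: the tails for $p=1$.* Write $e=\varepsilon\tilde e$ and $W\sim V+\sum_{j\ge1}\varepsilon^jV_j$. The function $\phi$ is smooth on $\overline I$. We seek a formal eigenfunction $ae^{-\phi/\varepsilon}$, with $a\sim\sum\varepsilon^ja_j$ and eigenvalue $\sum_{j\ge1}\varepsilon^jE^{(j)}$.

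Take $E^{(1)}=V_1(s_*)+(2n-1)g$ and $U=V_1-E^{(1)}$. The transport operator factors as
$$\mathsf T=2\phi'\partial_x+\phi''+U=c_1\,(x\partial_x-n+1)\,c_2,$$
with smooth positive functions $c_1,c_2$. Its kernel is spanned by a function $a_0=x^{n-1}(1+O(x))$. The range of $x\partial_x-n+1$ on $C^\infty(\overline I)$ consists of the functions whose $(n-1)$-th derivative vanishes at $0$. So the range of $\mathsf T$ has codimension one and does not contain $a_0$.

We can therefore solve successively
$$\mathsf Ta_j=a_{j-1}''-\sum_{i=2}^{j+1}(V_i-E^{(i)})a_{j+1-i}$$
for $a_j$ and $E^{(j+1)}$, smoothly in $\tilde e$. By induction, $a_j=O(|x|^{(n-1-2j)_+})$. Hence $\varepsilon^{-(n-1)/2}a(\sqrt\varepsilon X)$ tends to the monic Hermite polynomial of degree $n-1$ for the weight $e^{-gX^2}$. Laplace's method gives a complete expansion
$$\|ae^{-\phi/\varepsilon}\|^2\sim\varepsilon^{n-1/2}\sqrt{\frac\pi g}\,\frac{(n-1)!}{(2g)^{n-1}}\Big(1+\sum_{j\ge1}\mathsf n_j\varepsilon^j\Big).$$

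Let $v$ be a normalized Borel sum of this formal eigenfunction. By (12) and the spectral theorem, $E$ has the formal expansion just found, and $\varphi-v=O(\varepsilon^\infty)$ in $L^2$ for a suitable sign. By the equation, this also holds uniformly. Moreover,
$$(H-E)(\varphi-v)=O(\varepsilon^\infty)e^{-\phi/\varepsilon}.$$

To compare the tails, use the barrier $\mathfrak b=|x|^Ne^{-\phi/\varepsilon}$. It satisfies
$$(H-E)\mathfrak b=\big[\varepsilon(2N\phi'/x+O(1))-\varepsilon^2N(N-1)/x^2\big]\mathfrak b .$$
Fix $N$ large and then $R$ large. On $|x|\ge R\sqrt\varepsilon$ we have $(H-E)\mathfrak b\ge\varepsilon\mathfrak b$ and $W>E$. On each of the two components of this region, the maximum principle gives
$$|\varphi-v|\le O(\varepsilon^\infty)\,\mathfrak b+|v(\text{outer endpoint})|.$$
Thus $\varphi-v=O(\varepsilon^\infty)e^{-\phi/\varepsilon}$ near $s=0$ and $s=L$. The equation gives the same bound for the derivative.

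Finally, $\mathsf Ta_0=0$ gives $(\log(|\phi'|a_0^2))'=-U/\phi'$, and $|\phi'|a_0^2\sim g|x|^{2n-1}$ as $x\to0$. Substituting in the formulas for $w_\alpha$, we obtain
$$w_\alpha\sim\varepsilon^{3/2-n}e^{-S_\alpha/\varepsilon}\Big(A_\alpha[U]+\sum_{j\ge1}w_{\alpha,j}\,\varepsilon^j\Big),\tag{15}$$
with coefficients smooth in $\tilde e$. By Laplace's method, $E'(e)=\langle\partial_eW\varphi,\varphi\rangle$ also has a complete expansion in $\varepsilon$ with such coefficients.

*Step 4: the dependence on the energy.* For every $p$, concentration at the well gives $E'=-1+o(1)$. The $E_j$ are locally Lipschitz. By first-order perturbation theory, their one-sided derivatives have the form
$$\langle\partial_eW\,y,y\rangle+2\varepsilon^2\,\partial_e\theta\,\operatorname{Im}(\bar yy')(0)$$
for a normalized eigenfunction $y$. Here we used that $\operatorname{Im}(\bar yy')$ is constant. For bounded $j$, Agmon's estimate shows that this derivative is $-1+o(1)$.

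By (12), each $E_j$ with $j\le2n$ therefore has exactly one zero in the window. These zeros are $e_1,\dots,e_{2n}$. Let $e_*$ be the zero of $E$. By (13), $e_{2n-1}$ and $e_{2n}$ are exponentially close to $e_*$.

On this exponentially short interval, $\theta$ varies by $O(\varepsilon^\infty)$. The quantities $E'$ and $w_\alpha$ vary by relative amounts $O(\varepsilon^\infty)$ if $p=1$, and $o(1)$ if $p\ge2$. Evaluating (13) at the two zeros gives the stated formula, with $t_\alpha e^{-S_\alpha/\varepsilon}=(w_\alpha/|E'|)(e_*)$ up to the stated errors.

For $p\ge2$, conclude by (14). For $p=1$, invert the expansion $E/\varepsilon=\tilde e_0-\tilde e+O(\varepsilon)$ to all orders to expand $e_*/\varepsilon$, and insert the result in (15). ∎

## 7. Proofs of Theorems 2 and 3

Problem (1) has no nonzero solution when $Q>0$ everywhere, as one sees by multiplying by $\bar y$ and integrating. By Lemma 1, $d(\lambda)\ge c(\Theta_0-\lambda)$ on $[0,\Theta_0]$. So, with $z_*=\Theta_0\min\beta$,
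$$Q\ge c(z_*-z)-C\hbar\qquad(0\le z\le z_*).\tag{16}$$
In both proofs we apply Theorem 1 with $z_*<b_0<b_1<b$.

**Proof of Theorem 2.** Put
$$\varepsilon=\hbar,\qquad z=z_*+\omega e,\qquad W(s,e,\varepsilon)=Q(s,z,\hbar).$$
Then $W(\cdot,0,0)=\beta\,d(z_*/\beta)=V$. Since $d'(\Theta_0)=-1/\omega$, we have $V\sim g^2(s-s_*)^2$ and $\partial_eW(s_*,0,0)=-1$. Proposition 6 applies with $p=1$, and $\gamma_n=\omega\tilde e_0$.

By (16), no $z_j$ lies below the window of that proposition when $C_0$ is large. So (2) gives
$$\lambda_{2n}-\lambda_{2n-1}=h\omega\,(e_{2n}-e_{2n-1})+O(e^{-N/\hbar}).$$
Take $N>S$. The expansion of $\vartheta$ follows by evaluating $\theta$ at $z_*+\omega e_*=z_*+\gamma_n\hbar+O(\hbar^2)$. ∎

**Proof of Theorem 3.** We first compute $Q_1(s,\Theta_0)$. As $\lambda\to\Theta_0$, with $\delta=(\xi_+-\xi_-)/2$,
$$\xi_\pm^2-\lambda=\pm2\xi_0\delta+O(\delta^2),\qquad\frac{d\xi_\pm}{d\lambda}=\pm\frac1{2\omega\delta}+O(1).$$
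Since $\omega=3\xi_0C_1$, formula (3) gives $k^1_\pm=\pm K/(2\omega\delta)+O(1)$. Hence $Q_1(s,\Theta_0)=-K(s)/\omega$.

Now put
$$\hbar=\varepsilon^2,\qquad z=\Theta_0+\hbar(\omega e-K_{\max}),\qquad W=Q(s,z,\hbar)/\hbar .$$
Because $Q(s,\Theta_0,0)=0$, the function $W$ is smooth in $(s,e,\varepsilon^2)$. For bounded $e$ it satisfies
$$W=V-e+O(\varepsilon^2).$$
Thus Proposition 6 applies for every $p$. This formula and (16) also show that no $z_j$ lies below the window. Therefore
$$\lambda_{2n}-\lambda_{2n-1}=h^{3/2}\omega\,(e_{2n}-e_{2n-1})+O(e^{-N/\varepsilon^2}).$$
For $p=1$, the argument of $A_\alpha$ is the constant $-(2n-1)g$. For $p\ge2$, we have $\mathfrak e=g^{2/(p+1)}h^{p/(2p+2)}$. Finally, Taylor expansion of $\theta$ at $z=\Theta_0+\hbar(\omega e_*-K_{\max})$ gives $\vartheta$. ∎
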